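\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\gq}{\Gamma_{\Q}}
\newcommand{\kb}{\overline{K}}
\newcommand{\kh}{K^h}
\newcommand{\kx}{K[x]}
\newcommand{\khx}{K^h[x]}
\newcommand{\vb}{\bar v}
\newcommand{\ttt}{\mathcal T}
\newcommand{\ty}{\mathbf t}
\newcommand{\ffmph}{\mathcal F_{\mu,\phi}(g)}
\newcommand{\la}{\lambda}
\newcommand{\irr}{\operatorname{Irr}}
\newcommand{\kpm}{\operatorname{KP}(\mu)}
\newcommand{\defn}{\medskip\noindent{\bf Definition. }}

\title[The theorem of the polygon]{A short proof of the theorem of the polygon over arbitrary valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(K,v)$ be a valued field and $\phi$ a key polynomial for a valuation on $\kx$ extending $v$. Alberich-Carrami\~nana, Gu\`ardia, Nart, Poteaux, Ro\'e and Weimann proved that the $\phi$-Newton polygon of $g\in\kx$ controls the degrees of certain irreducible factors of $g$ over a henselization of $(K,v)$. We give a short proof of their theorem, by counting roots in ultrametric balls.
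\end{abstract}

\maketitle

\section*{Introduction}

In the 1920s, \O.~Ore used the Newton polygon of $g\in\Z[x]$, with respect to a polynomial $\phi$ irreducible modulo $p$, to split $g$ over the $p$-adic numbers \cite{ore}. Each side of negative slope yields a factor, whose degree is the length of the side times $\deg(\phi)$.

The \emph{key polynomials} introduced by S.~Maclane in the 1930s make it possible to iterate this step over any discrete rank-one valued field \cite{mcla,mclb}. J.~Montes turned the iteration into an efficient factorization method, now called the OM-algorithm \cite{montes,HN}. Later on, M.~Vaqui\'e developed the theory of key polynomials over an arbitrary valued field $(K,v)$ \cite{Vaq}.

In this generality, the theorem of the polygon is the main result of Alberich-Carrami\~nana, Gu\`ardia, Nart, Poteaux, Ro\'e and Weimann \cite[Thm.~4.4]{OM}. It is stated below as Theorem \ref{main}. When $v$ has rank greater than one, a key polynomial $\phi$ may split over the henselization $\kh$, and $\deg(\phi)$ has to be replaced with the degree of a distinguished factor $Q\in\khx$ of $\phi$. The proof in \cite{OM} moves the problem to $\kh$, and compares the Newton polygons over $K$ and $\kh$ through an auxiliary polygon. It rests on four results:

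\begin{itemize}
\item The rigidity of the tree of valuations under henselization \cite{Rig}.
\item The invariance of graded algebras under henselization, which is used to show that $Q$ is a key polynomial over $\kh$ \cite{NN}.
\item The structure of irreducible polynomials over henselian fields \cite{defless,NN}.
\item The additivity of principal Newton polygons \cite{RPO}.
\end{itemize}

In this paper, we prove the full theorem without any of these results. The factors under study correspond to the roots of $g$ in certain subsets $U_\la$ of an algebraic closure of $K$. One Euclidean division (Lemma \ref{division}) shows that $U_\la$ is a union of open balls, each one containing a root of $Q$, and that the polygon counts the roots of $g$ in each ball. These balls are conjugate over $\kh$, so it only remains to add up. About the henselization we need two textbook facts (Theorem \ref{classical}). Everything that we use about key polynomials is proved from their definition.

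The language of balls and root counts has a long history. The description of valuations on $\kx$ by a center and a radius goes back to Alexandru--Popescu--Zaharescu \cite{APZ}, and unions of conjugate balls are the \emph{diskoids} of R\"uth \cite{Ruth}. Nart--Novacoski--Peruginelli matched the classes of key polynomials with orbits of open balls, and located the roots of $Q$ in those terms \cite{NNP}. The number of roots in a closed ball is the \emph{$j$-invariant} of Dutta, who studied it through an infinitesimal change of the radius \cite{D1,D2}. We borrow this device, and the formula in Lemma \ref{local} is the analogue for open balls of \cite[Prop.~3.5]{D2}. Dutta--Ghosh compared $j$-invariants by using the equality of the value groups of $K(x)$ and $\kh(x)$ \cite[Sec.~2]{DG}, as we do for item (i) of the theorem. Dwivedi--Bishnoi expressed $\deg(Q)$ as a number of balls times a $j$-invariant \cite[Sec.~3]{DB}, which is the counterpart of our equation (\ref{degQ}).

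The papers \cite{NNP,DG,DB} are the closest to this one. They depend on \cite{Rig} or \cite{NN} to pass from $K$ to $\kh$. Our contribution is the direct construction of the balls in Lemmas \ref{local} and \ref{global}, which makes that passage unnecessary.

In Sections 1 and 2, we prove some elementary lemmas on balls and key polynomials. In Section 3, we recall Newton polygons and state the theorem. The proof is given in Section 4.

\medskip\noindent{\bf Notation. }The set of monic irreducible polynomials over a field $L$ is denoted $\irr(L)$. Roots and irreducible factors are always counted with multiplicity.

\section{Valuations on the polynomial ring}\label{secVal}

Let $(K,v)$ be a valued field, and let $\gq$ be the divisible hull of its value group. We write $\ttt$ for the set of valuations $\mu\colon\kx\to\gq\cup\{\infty\}$ extending $v$, ordered by pointwise comparison. The \emph{support} of $\mu$ is the prime ideal $\mu^{-1}(\infty)$. The non-maximal elements of $\ttt$ are called \emph{inner nodes}. They have zero support, because two comparable valuations on a field coincide.

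\subsection{Henselization}

Choose an extension $\vb$ of $v$ to an algebraic closure $\kb$, and consider the decomposition group
$$
D=\{\sigma\in\operatorname{Aut}(\kb/K)\mid \vb\circ\sigma=\vb\}.
$$
The henselization $\kh$ consists of the separable elements fixed by $D$, and we have $D=\operatorname{Aut}(\kb/\kh)$. Every $\beta\in\kb$ determines a valuation $w_\beta\in\ttt$, given by
$$
w_\beta(f)=\vb(f(\beta)),\qquad f\in\kx.
$$
It depends only on the $D$-orbit of $\beta$. The roots of any $G\in\irr(\kh)$ form one orbit, and we write $w_G$ for the corresponding valuation.

\begin{theorem}\label{classical}\mbox{}
\begin{enumerate}
\item[(i)] {\rm\cite[Sec.~17]{endler}} Every $\phi\in\irr(K)$ is a product of distinct elements of $\irr(\kh)$. The map $G\mapsto w_G$ is a bijection between these factors and the valuations in $\ttt$ with support $\phi\kx$.
\item[(ii)] {\rm\cite[Thm.~5.2.5]{EP}} Every valued field has the same value group as its henselization.
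\end{enumerate}
\end{theorem}

\begin{corollary}\label{values}
If $\omega$ is a valuation on $\kb(x)$ extending $\vb$, then $K(x)$ and $\kh(x)$ have the same value group under $\omega$.
\end{corollary}

\begin{proof}
Extend $\omega$ to an algebraic closure of $\kb(x)$. Any automorphism over $K(x)$ preserving $\omega$ restricts to an element of $D$, so it fixes the separable extension $\kh(x)$ of $K(x)$. Thus, $\kh(x)$ lies in the henselization of $K(x)$, and Theorem \ref{classical}\,(ii) applies.
\end{proof}

\subsection{Open balls}

For $\beta\in\kb$ and $\delta\in\gq$, consider the open ball
$$
B=B(\beta,\delta)=\{\alpha\in\kb\mid \vb(\alpha-\beta)>\delta\}.
$$
Any point of $B$ is a center, so two balls of the same radius are equal or disjoint. For a nonzero $f\in\kb[x]$, let $z_B(f)$ be the number of roots of $f$ in $B$.

Order the group $\Lambda=\gq\times\Z$ lexicographically, and identify $\gq$ with $\gq\times\{0\}$. Let $\omega_{\beta,\delta}$ be the usual monomial valuation on $\kb(x)$ which extends $\vb$ and assigns the value $(\delta,1)$ to $x-\beta$ \cite[Thm.~2.2.1]{EP}:
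$$
\omega_{\beta,\delta}\Big(\sum\nolimits_i c_i(x-\beta)^i\Big)=\min_{c_i\ne0}\big(\vb(c_i)+i\delta,\ i\big)\in\Lambda.
$$

\begin{lemma}\label{ball}
Let $B=B(\beta,\delta)$ and $\omega=\omega_{\beta,\delta}$. Take $\alpha\in B$ and a nonzero $f\in\kb[x]$.
\begin{enumerate}
\item[(i)] The second coordinate of $\omega(f)$ is $z_B(f)$, and $\omega_{\alpha,\delta}=\omega$.
\item[(ii)] We have $\omega(f)\le\vb(f(\alpha))$, with equality if $z_B(f)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $c\in\kb$, the value $\omega(x-c)$ is $(\delta,1)$ if $c\in B$, and $(\vb(\beta-c),0)$ otherwise. These values do not change if we replace $\beta$ with $\alpha$. Since $f$ splits into linear factors, (i) follows. In the minimum defining $\omega_{\alpha,\delta}(f)$, the term of index $0$ is $\vb(f(\alpha))$, and the least term has index $z_B(f)$. This proves (ii).
\end{proof}

\section{Key polynomials}\label{secKP}

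Let $\mu$ be an inner node of $\ttt$. For nonzero $f,h\in\kx$, we write $f\sim_\mu h$ if $\mu(f-h)>\mu(f)$. We write $h\mid_\mu f$ if $f\sim_\mu qh$ for some $q\in\kx$.

\defn A monic, nonconstant $\phi\in\kx$ is a \emph{key polynomial} for $\mu$ if, for all nonzero $f,h\in\kx$, it satisfies:
\begin{itemize}
\item ($\mu$-minimality) \ If $\phi\mid_\mu f$, then $\deg(f)\ge\deg(\phi)$.
\item ($\mu$-irreducibility) \ If $\phi\mid_\mu fh$, then $\phi\mid_\mu f$ or $\phi\mid_\mu h$.
\end{itemize}
Let $\kpm$ be the set of key polynomials for $\mu$.\medskip

From now on, we fix $\phi\in\kpm$ and we denote
$$
V=\{a\in\kx\mid \deg(a)<\deg(\phi)\}.
$$
Every $g\in\kx$ has a unique \emph{$\phi$-expansion} $g=\sum_{n\ge0}a_n\phi^n$, with all $a_n\in V$. The next result is due to Maclane \cite{mcla}.

\begin{lemma}\label{expansion}
In terms of $\phi$-expansions, the following holds.
\begin{enumerate}
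\item[(i)] $\mu(g)=\min_n\mu(a_n\phi^n)$.
\item[(ii)] The map $[\mu;\phi,\infty]\colon g\mapsto\mu(a_0)$ is a valuation with support $\phi\kx$. In particular, $\phi\in\irr(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $g=q\phi+a_0$. If $\mu(a_0)<\mu(g)$, then $a_0\sim_\mu-q\phi$, against $\mu$-minimality. Hence, $\mu(g)=\min\{\mu(a_0),\mu(q\phi)\}$, and (i) follows by induction on $\deg(g)$.

In (ii), only multiplicativity needs a proof. Take nonzero $a,b\in V$ and write $ab=q\phi+c$ with $c\in V$. By (i), $\mu(c)\ge\mu(ab)$. A strict inequality would give $\phi\mid_\mu ab$, which the two conditions on $\phi$ rule out.
\end{proof}

\defn By Theorem \ref{classical}\,(i), exactly one factor $Q\in\irr(\kh)$ of $\phi$ satisfies $w_Q=[\mu;\phi,\infty]$. We call it the factor of $\phi$ \emph{determined by} $\mu$.\medskip

The whole proof hinges on the following observation. The division argument is of the kind used by Maclane and Vaqui\'e to produce key polynomials (cf.\ \cite[Thm.~1.15]{Vaq}).

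\begin{lemma}\label{division}
Let $\rho$ be a $\Lambda$-valued valuation on $\kx$ extending $v$. Suppose that $\rho(\phi)\ge\mu(\phi)$, and $\rho(a)\le\mu(a)$ for all $a\in V$. Then, $\rho(a)=\mu(a)$ for all $a\in V$.
\end{lemma}

\begin{proof}
Otherwise, take $a\in V$ of least degree with $\rho(a)<\mu(a)$. It is nonconstant, so $\phi=qa+b$ with $0\ne q\in V$ and $\deg(b)<\deg(a)$. Thus, $\rho(q)\le\mu(q)$ and $\rho(b)=\mu(b)$. Since $\phi-b$ is the $\phi$-expansion of $qa$, Lemma \ref{expansion}\,(i) yields the contradiction
$$
\rho(qa)<\mu(qa)=\min\{\mu(\phi),\mu(b)\}\le\min\{\rho(\phi),\rho(b)\}\le\rho(qa).\qedhere
$$
\end{proof}

\subsection{Tangent directions}

For $\mu<\nu$ in $\ttt$, the \emph{tangent direction} $\ty(\mu,\nu)$ consists of the monic polynomials $f$ of least degree such that $\mu(f)<\nu(f)$.

Let $[\phi]_\mu$ be the class of $\phi$ in $\kpm$ for the relation $\sim_\mu$. Equivalent key polynomials have equal degrees, by $\mu$-minimality. Also, the two conditions defining a key polynomial depend only on its degree and its equivalence class. Therefore,
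$$
[\phi]_\mu=\{\phi+a\mid a\in V,\ \mu(a)>\mu(\phi)\}.
$$

\begin{lemma}\label{tangent}
For $\nu\in\ttt$, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] $\mu<\nu$ and $\ty(\mu,\nu)=[\phi]_\mu$.
\item[(b)] $\nu(\phi)>\mu(\phi)$, and $\nu(a)=\mu(a)$ for all $a\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (a) holds, then $\phi\in\ty(\mu,\nu)$, which gives (b). If (b) holds, then $\mu<\nu$ by Lemma \ref{expansion}\,(i). Moreover, for $a\in V$, the value $\nu(\phi+a)$ exceeds $\mu(\phi+a)=\min\{\mu(\phi),\mu(a)\}$ exactly when $\mu(a)>\mu(\phi)$. This gives (a).
\end{proof}

\section{Newton polygons}\label{secNewton}

Take a nonzero $g\in\kx$, with $\phi$-expansion $g=\sum_{n\ge0}a_n\phi^n$.

\defn The \emph{Newton polygon} $N_{\mu,\phi}(g)$ is the lower convex hull in $\Q\times\gq$ of the points $(n,\mu(a_n))$ with $a_n\ne0$. Its sides of slope less than $-\mu(\phi)$ form the \emph{principal polygon} $N^+_{\mu,\phi}(g)$, which reduces to the left endpoint if there are no such sides.\medskip

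For a polygon $N$ and $\la\in\gq$, let $S_\la(N)$ be the set of points $(n,y)\in N$ where $y+n\la$ is minimal. This is the side of slope $-\la$ if there is one, and a vertex otherwise. Its \emph{length} $\ell(S_\la(N))$ is the length of its projection to the first axis.

Let $n_\la(g)$ be the least index $n$ for which $\mu(a_n)+n\la$ is minimal. It is the abscissa of the left endpoint of $S_\la(N_{\mu,\phi}(g))$. Since slopes increase from left to right, for $N=N^+_{\mu,\phi}(g)$ we have
\begin{equation}\label{lengths}
n_{\la'}(g)-n_\la(g)=\sum\nolimits_{\la'<\epsilon\le\la}\ell(S_\epsilon(N)),\qquad \mu(\phi)\le\la'<\la.
\end{equation}

\defn Let $\ffmph$ be the multiset of factors $G\in\irr(\kh)$ of $g$ such that $\mu<w_G$ and $\ty(\mu,w_G)=[\phi]_\mu$. For $\la\in\gq$, let $\ffmph(\la)$ consist of those $G\in\ffmph$ with $w_G(\phi)=\la$.

\begin{theorem}[{\cite[Thm.~4.4]{OM}}]\label{main}
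Take an inner node $\mu\in\ttt$, a key polynomial $\phi\in\kpm$ and a nonzero $g\in\kx$. Let $Q$ be the factor of $\phi$ determined by $\mu$, and let $N=N^+_{\mu,\phi}(g)$.
\begin{enumerate}
\item[(i)] $\deg(Q)$ divides $\deg(G)$, for every $G\in\ffmph$.
\item[(ii)] Every $\la\in\gq$ satisfies
$$
\sum\nolimits_{G\in\ffmph(\la)}\deg(G)=\ell(S_\la(N))\deg(Q).
$$
\end{enumerate}
Consequently, if $\ell(S_\la(N))=1$, then $\ffmph(\la)$ consists of a single factor, whose degree is $\deg(Q)$.
\end{theorem}

The proof occupies the next section.

\section{Counting roots in open balls}\label{secProof}

For $\la\in\gq$ with $\la\ge\mu(\phi)$, consider the $D$-stable set
$$
U_\la=\{\beta\in\kb\mid w_\beta(\phi)>\la\ \mbox{ and }\ w_\beta(a)=\mu(a)\mbox{ for all }a\in V\}.
$$
It has the following two properties.
\begin{enumerate}
\item[(A)] The roots of $g$ in $U_\la$ are the roots of the factors $G\in\ffmph$ such that $w_G(\phi)>\la$.
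\item[(B)] The roots of $\phi$ in $U_\la$ are the roots of $Q$. Their number is $\deg(Q)$.
\end{enumerate}
Indeed, (A) restates Lemma \ref{tangent}. A root $\beta$ of $\phi$ lies in $U_\la$ if and only if $w_\beta=[\mu;\phi,\infty]$, so (B) follows from Theorem \ref{classical}\,(i).

\subsection{Roots in one ball}

\begin{lemma}\label{local}
For each $\beta\in U_\la$, there is a unique $\delta\in\gq$ such that the first coordinate of $\omega_{\beta,\delta}(\phi)$ is $\la$. The ball $B=B(\beta,\delta)$ is contained in $U_\la$, we have $z_B(\phi)>0$, and
\begin{equation}\label{count}
z_B(f)=n_\la(f)\,z_B(\phi)\qquad\mbox{for all nonzero }f\in\kx.
\end{equation}
\end{lemma}

\begin{proof}
Write $\phi=\sum_i c_i(x-\beta)^i$. Since $\vb(c_0)=w_\beta(\phi)>\la$, the condition on $\delta$ reads $\min_{i\ge1}\{\vb(c_i)+i\delta\}=\la$. Its only solution is
$$
\delta=\max\{(\la-\vb(c_i))/i\mid i\ge1,\ c_i\ne0\}.
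$$
For $\omega=\omega_{\beta,\delta}$, we get $\omega(\phi)=(\la,j)$ with $j\ge1$. By Lemma \ref{ball}\,(i), $j=z_B(\phi)$.

Now, $\omega(\phi)>\la\ge\mu(\phi)$. Also, Lemma \ref{ball}\,(ii) shows that $\omega(a)\le w_\beta(a)=\mu(a)$ for all $a\in V$. By Lemma \ref{division},
$$
\omega(a)=\mu(a)\qquad\mbox{for all }a\in V.
$$
In particular, $z_B(a)=0$ for all nonzero $a\in V$. Thus, for any $\alpha\in B$, Lemma \ref{ball}\,(ii) gives $w_\alpha(a)=\omega(a)=\mu(a)$ and $w_\alpha(\phi)\ge\omega(\phi)>\la$. Hence, $B\subset U_\la$.

Finally, the nonzero terms of the $\phi$-expansion $f=\sum_n a_n\phi^n$ have values
$$
\omega(a_n\phi^n)=(\mu(a_n)+n\la,\ nj).
$$
These are distinct because $j\ge1$. So $\omega(f)$ is the least of them, which is the one of index $n=n_\la(f)$. Its second coordinate gives (\ref{count}).
\end{proof}

\subsection{Conjugate balls}

Fix a root $\theta$ of $Q$. By (B), $\theta\in U_\la$. Let $B=B(\theta,\delta)$ be the ball attached to $\theta$ by Lemma \ref{local}. The balls $\sigma(B)=B(\sigma(\theta),\delta)$, for $\sigma\in D$, form a finite set; let $r$ be its cardinality. Both $B$ and $r$ depend on $\la$.

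\begin{lemma}\label{global}
The set $U_\la$ is the disjoint union of the $r$ balls $\sigma(B)$. Hence, every nonzero $F\in\khx$ has exactly $r\,z_B(F)$ roots in $U_\la$.
\end{lemma}

\begin{proof}
These balls are disjoint because they have the same radius, and they lie in $U_\la$ because this set is $D$-stable.

Take any $\beta\in U_\la$ and let $B(\beta,\delta')\subset U_\la$ be the ball attached to it by Lemma \ref{local}. This ball contains a root of $\phi$, which by (B) is $\sigma(\theta)$ for some $\sigma\in D$. Since $\sigma$ fixes $\phi$ and preserves $\vb$, Lemma \ref{ball}\,(i) shows that
$$
\omega_{\theta,\delta'}(\phi)=\omega_{\sigma(\theta),\delta'}(\phi)=\omega_{\beta,\delta'}(\phi).
$$
The first coordinate of this value is $\la$, so $\delta'=\delta$ by the uniqueness in Lemma \ref{local}. Therefore, $\beta\in\sigma(B)$.

The last statement holds because $D$ fixes $F$, so that $z_{\sigma(B)}(F)=z_B(F)$.
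\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Lemma \ref{global} applied to $F=\phi$, and (B),
\begin{equation}\label{degQ}
\deg(Q)=r\,z_B(\phi).
\end{equation}

Let us prove (i). Take $\la=\mu(\phi)$ and $G\in\ffmph$. By (A), all roots of $G$ lie in $U_\la$, so $\deg(G)=r\,z_B(G)$. By Corollary \ref{values}, there are nonzero $f,h\in\kx$ such that $\omega_{\theta,\delta}(G)=\omega_{\theta,\delta}(f/h)$. Comparing second coordinates, we get $z_B(G)=z_B(f)-z_B(h)$. By (\ref{count}) and (\ref{degQ}),
$$
\deg(G)=\big(n_\la(f)-n_\la(h)\big)\deg(Q).
$$

Let us prove (ii). For any $\la\ge\mu(\phi)$, we count the roots of $g$ in $U_\la$ by means of (A) and Lemma \ref{global}. By (\ref{count}) and (\ref{degQ}), we obtain
\begin{equation}\label{cumulative}
\sum_{G\in\ffmph,\ w_G(\phi)>\la}\deg(G)=r\,z_B(g)=n_\la(g)\deg(Q).
\end{equation}
If $\la\le\mu(\phi)$, then both sides of (ii) vanish. If $\la>\mu(\phi)$, consider the finite set formed by $\mu(\phi)$, the values $w_G(\phi)$ for $G\in\ffmph$, and the opposites of the slopes of $N$. Let $\la'$ be its largest element less than $\la$. Subtract (\ref{cumulative}) for $\la$ from (\ref{cumulative}) for $\la'$. On the left, there remains the sum over $\ffmph(\la)$. On the right, there remains $\ell(S_\la(N))\deg(Q)$, by (\ref{lengths}). This proves (ii).

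The final statement follows at once from (i) and (ii).\qed

\subsection{An example}

The condition on $V$ in the definition of $U_\la$ is what separates $Q$ from the other factors of $\phi$. This is visible in an example taken from \cite[Sec.~5.3.1]{OM}.

Equip $K=\Q(t)$ with the rank-two valuation composed of the $t$-adic and $p$-adic valuations, for a prime $p\equiv1\pmod 4$. Thus, $v(t)=(1,0)$ and $v(p)=(0,1)$. The polynomial $\phi=x^2+1$ splits as $(x-i)(x+i)$ over $\kh$. The continuous family considered there has a limit augmentation $\mu$ with $\phi\in\kpm$, $\mu(\phi)=(1/4,0)$ and $\mu(a)=\vb(a(i))$ for all $a\in V$. Hence, $Q=x-i$.

For $\la\ge\mu(\phi)$, the inequality $w_\beta(\phi)>\la$ defines the two balls $B(\pm i,\la)$, whereas $U_\la=B(i,\la)$. The principal polygon of $g=\phi^2+t\phi-t$ has a single side, of length $2$ and slope $-(1/2,0)$. Accordingly, the factors in $\ffmph$ account for two of the four roots of $g$, namely those close to $i$.

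\begin{thebibliography}{99}

\bibitem{OM} M. Alberich-Carrami\~nana, J. Gu\`ardia, E. Nart, A. Poteaux, J. Ro\'e, M. Weimann, \emph{Polynomial factorization over henselian fields}, arXiv:2207.02139. Numbering refers to the version of July 2022.

\bibitem{APZ} V. Alexandru, N. Popescu, A. Zaharescu, \emph{A theorem of characterization of residual transcendental extensions of a valuation}, J. Math. Kyoto Univ. {\bf 28} (1988), 579--592.

\bibitem{D1} A. Dutta, \emph{Minimal pairs, inertia degrees, ramification degrees and implicit constant fields}, arXiv:2111.13641.

\bibitem{D2} A. Dutta, \emph{An invariant of valuation transcendental extensions and its connection with key polynomials}, J. Algebra (2024).

\bibitem{DG} A. Dutta, R. Ghosh, \emph{On defectless unibranched simple extensions, complete distinguished chains and certain stability results}, arXiv:2503.07830.

\bibitem{DB} N. Dwivedi, A. Bishnoi, \emph{On simple extensions generated by key polynomials}, arXiv:2609.15450.

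\bibitem{endler} O. Endler, \emph{Valuation Theory}, Universitext, Springer, 1972.

\bibitem{EP} A.J. Engler, A. Prestel, \emph{Valued Fields}, Springer Monographs in Mathematics, Springer, 2005.

\bibitem{HN} J. Gu\`ardia, J. Montes, E. Nart, \emph{Newton polygons of higher order in algebraic number theory}, Trans. Amer. Math. Soc. {\bf 364} (2012), 361--416.

\bibitem{mcla} S. Maclane, \emph{A construction for absolute values in polynomial rings}, Trans. Amer. Math. Soc. {\bf 40} (1936), 363--395.

\bibitem{mclb} S. Maclane, \emph{A construction for prime ideals as absolute values of an algebraic field}, Duke Math. J. {\bf 2} (1936), 492--510.

\bibitem{montes} J. Montes, \emph{Pol\'{\i}gonos de Newton de orden superior y aplicaciones aritm\'eticas}, PhD Thesis, Universitat de Barcelona, 1999.

\bibitem{defless} N. Moraes de Oliveira, E. Nart, \emph{Defectless polynomials over henselian fields and inductive valuations}, J. Algebra {\bf 541} (2020), 270--307.

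\bibitem{RPO} N. Moraes de Oliveira, E. Nart, \emph{Computation of residual polynomial operators of inductive valuations}, J. Pure Appl. Algebra {\bf 225} (2021), 106668.

\bibitem{Rig} E. Nart, \emph{Rigidity of valuative trees under henselization}, Pacific J. Math. (2022).

\bibitem{NN} E. Nart, J. Novacoski, \emph{The defect formula}, arXiv:2207.11119.

\bibitem{NNP} E. Nart, J. Novacoski, G. Peruginelli, \emph{A topological approach to key polynomials}, arXiv:2404.08357.

\bibitem{ore} \O. Ore, \emph{Newtonsche Polygone in der Theorie der algebraischen K\"orper}, Math. Ann. {\bf 99} (1928), 84--117.

\bibitem{Ruth} J. R\"uth, \emph{Models of curves and valuations}, PhD Thesis, Universit\"at Ulm, 2014.

\bibitem{Vaq} M. Vaqui\'e, \emph{Extension d'une valuation}, Trans. Amer. Math. Soc. {\bf 359} (2007), 3439--3481.

\end{thebibliography}
\end{document}
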